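\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{\textbf{The pure states of the halfplane Ising model:\\ a short proof for all $T<T_c$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the nearest-neighbor Ising ferromagnet on a halfplane whose boundary
spins are plus above the origin and minus below it. Abraham, Newman and
Shlosman showed that at low temperature this model has exactly one pure state
for each direction $\theta\in[-\pi/2,\pi/2]$ of the interface. We give a short
proof, which needs no expansion and works for all $0<T<T_c$, the range they
conjectured. Planarity forces any two pure states to be stochastically ordered,
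so a pure state is determined by the mean of a single spin. A computation with
$2\times2$ matrices then matches the possible values of this mean with the
angles.
\end{abstract}

\section{Introduction}

The phases of a lattice system are described by its pure (extremal) Gibbs
states, and it is rarely possible to list them all. For the Ising ferromagnet
on $\mathbb{Z}^2$ below $T_c$ this was done by Aizenman \cite{A} and Higuchi
\cite{H}, building on work of Russo \cite{R}: the list consists of the plus
state and the minus state. Other proofs appear in \cite{GH,CV}.

On a halfplane the answer can be very different, because a change of sign in
the boundary condition holds one end of an interface in place. Abraham, Newman
and Shlosman \cite{ANS} showed that for small $T$ the pure states are then
indexed by the asymptotic angle of this interface. They also constructed a
state for each angle at every $T<T_c$, and conjectured that the classification
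holds throughout that range. Their low temperature argument follows all the
open contours created by an arbitrary boundary condition. It rests on the
cluster expansion analysis of interfaces in \cite{DKS} and on the study of
entropic repulsion in \cite{IST}.

Here we prove the classification for all $0<T<T_c$ without these tools, and
without the Aizenman--Higuchi theorem. The main point is that \emph{any two pure
states are stochastically comparable}. Indeed, independent samples of two
incomparable pure states would contain two infinite paths, carrying the signs
$(+,-)$ and $(-,+)$. In each sample the plus path has to lie above the minus
path, which is absurd. It follows that a single number identifies a pure state,
and it remains to find one pure state for each possible value of that number.
For this purpose it is enough to study a strip crossed by one interface.

Several ingredients are borrowed. The use of two independent samples goes back
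to \cite{A}; see also \cite{GH} and, for random surfaces, \cite{Sh}.
Lemma~\ref{touch} is a form of Russo's line touching lemma \cite{R,GH}. The
computation in Lemma~\ref{exact} is classical \cite{K,SML,AR}. Bounds like that
of Lemma~\ref{visit} are used in \cite{PV}, and in \cite{CV} they show, as they
do here, that an interface avoids a given small set. Much finer information on
the repulsion in Lemma~\ref{wet} is available in \cite{IOVW}. Our overall plan
has a close relative for directed polymers. There, ratios of partition
functions label the Gibbs measures and serve to prove their extremality
\cite{JR}, and the extremal measures with a common root are totally ordered
\cite{JRS}. We assume none of these results, only the standard facts listed in
Section~\ref{definition}.

The theorems are stated in Section~\ref{theorems}. Section~\ref{strip} computes
the partition function of a strip, and Section~\ref{interface} uses it to
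locate the interface. The pure states are ordered in Section~\ref{order}, and
the theorems are deduced in Section~\ref{proofs}. We do not revisit the ground
states or the Gaussian interface profile, which are also discussed in
\cite{ANS}.

\section{The model and standard facts}
\label{definition}

The spins $\sigma_x=\pm1$ sit at the sites $x=(s,t)\in(\mathbb{Z}+\frac12)^2$
with $s>0$. The Hamiltonian is $-\sum\sigma_x\sigma_y$, summed over nearest
neighbors, and $\beta=1/T$. On the \emph{wall} $s=-\frac12$ the spins are fixed
to be $+1$ for $t>0$ (the upper wall) and $-1$ for $t<0$ (the lower wall). By a
Gibbs state we mean a Gibbs state of this model. Paths and clusters are
nearest-neighbor ones, and limits of measures are weak limits. The words ``by
symmetry'' refer to the map $\sigma_{(s,t)}\mapsto-\sigma_{(s,-t)}$.

Throughout, $0<T<T_c$, that is, $\sinh2\beta>1$. Put
\[
w=e^{-2\beta}=\tanh\beta^*,\qquad \tau=2(\beta-\beta^*)>0 .
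\]
The full-plane plus state $\mu^+$ is mixing and has magnetization $m^*>0$.

For $k\in\mathbb{Z}\cup\{\pm\infty\}$, let $\mu_{N,k}$ be the state in the
strip $0<s<N$ with the wall on its left, and with right boundary spins $+1$ for
$t>k$ and $-1$ for $t<k$. It is unique, since a strip is one-dimensional. Hence
$\mu_{N,k}\to\mu_{N,\pm\infty}$ as $k\to\pm\infty$. For finite $k$, the state
$\mu_{N,k}$ is the limit as $M\to\infty$ of the measures $P^M_{N,k}$ in the
boxes $\Lambda_{N,M}=\{0<s<N,\ |t|<M\}$ with the same side conditions, plus on
top and minus on the bottom.

We use three groups of standard facts.

\medskip\noindent\emph{Pure states} \cite{G}. A Gibbs state is pure if and only
if it is tail trivial. Distinct pure states are mutually singular, and each
Gibbs state is a mixture of pure states in a unique way.

\medskip\noindent\emph{FKG monotonicity} \cite{FV}. Raising the boundary
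condition, or fixing some spins to be $+1$, raises a finite-volume measure in
the stochastic order $\preceq$. Thus $\mu_{N,k}$ decreases in $k$, and the
restriction of any Gibbs state to the strip lies between $\mu_{N,+\infty}$ and
$\mu_{N,-\infty}$. There are a smallest and a largest Gibbs state, and both are
pure. Comparison with constant boundary conditions on a large square gives
\begin{equation}
|\mu(\sigma_{(s,t)})|\le m^*+o(1)\quad\text{as }s\to\infty,
\label{apriori}
\end{equation}
uniformly in $t$ and in the Gibbs state $\mu$.

\medskip\noindent\emph{Two-point functions.} On a finite graph, the Ising
two-point function at inverse temperature $\beta^*$, with no field and free
boundary condition, is
\begin{equation}
G(u,u')=\sum_{\partial E=\{u,u'\}}w^{|E|}\Big/\sum_{\partial E=\varnothing}w^{|E|}
\qquad(u\ne u').
\label{ht}
\end{equation}
Here $\partial E$ is the set of vertices of odd degree in the edge set $E$. By
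Griffiths' inequalities \cite{FV}, $G$ increases when edges are added, and
$G(u,u')\ge G(u,y)G(y,u')$. If the graph is a union of edge-disjoint subgraphs
$A\ni u$ and $A'\ni u'$, the Simon--Lieb inequality \cite{L} reads
\begin{equation}
G(u,u')\le\sum_{y\in A\cap A'}G_A(u,y)\,G(y,u'),
\label{SL}
\end{equation}
where $G_A$ is computed in $A$. Finally, if $E$ is drawn with probability
proportional to $w^{|E|}$ subject to $\partial E=\{u,u'\}$, then
\begin{equation}
\Pr(y\text{ is connected to }u\text{ in }E)\le\frac{G(u,y)\,G(y,u')}{G(u,u')}.
\label{switch}
\end{equation}
Indeed, $E$ has the law of the set of odd edges of a random current with
sources $u,u'$. By the switching lemma \cite{A2}, the right side is the
probability of the same connection after an independent sourceless current has
been added.

\section{Main theorems for all $T<T_c$}
\label{theorems}

The following statements hold for every $0<T<T_c$. For small $T$ they are
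Theorems 1--4 of \cite{ANS}.

\begin{theorem}
\label{t1}
For each $\theta\in(-\frac\pi2,\frac\pi2)$ there is a pure state $\mu^\theta$
such that, as $s\to\infty$,
\begin{equation}
\mu^\theta(\sigma_{(s,t)})\to
\begin{cases}
+m^* & \text{if }\liminf t/s>\tan\theta,\\
-m^* & \text{if }\limsup t/s<\tan\theta.
\end{cases}
\label{profile}
\end{equation}
\end{theorem}

Let $\mu^{\pi/2}$ be the smallest Gibbs state and $\mu^{-\pi/2}$ the largest.

\begin{theorem}
\label{t2}
As $s\to\infty$,
\begin{align}
\mu^{\pm\pi/2}(\sigma_{(s,t)})&\to\mp m^* &&\text{if $t/s$ stays bounded},\label{end1}\\
\mu^{\pm\pi/2}(\sigma_{(s,\pm t)})&\to\pm m^* &&\text{if }t/s^2\to+\infty.\label{end2}
\end{align}
\end{theorem}

\begin{theorem}
\label{t3}
If $\theta\in[-\frac\pi2,\frac\pi2]$ and
$k_N/N\to\tan\theta\in[-\infty,\infty]$, then $\mu_{N,k_N}\to\mu^\theta$.
\end{theorem}

\begin{theorem}
\label{t4}
The states $\mu^\theta$, $\theta\in[-\frac\pi2,\frac\pi2]$, are mutually
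singular, and there are no other pure states. Every Gibbs state equals
$\int\mu^\theta\,\kappa(d\theta)$ for exactly one probability measure $\kappa$
on $[-\frac\pi2,\frac\pi2]$.
\end{theorem}

The number which identifies a pure state will be
\[
\lambda(\mu)=\mu(e^{-2\beta\sigma_o})=\cosh2\beta-\mu(\sigma_o)\sinh2\beta,
\qquad o=(\tfrac12,\tfrac12).
\]
To relate it to the angle, define $\gamma(h)>0$ and $v(h)$ for $|h|<\tau$ by
\begin{equation}
\cosh\gamma(h)+\cosh h=1+\cosh\tau,\qquad
v(h)=-\gamma'(h)=\frac{\sinh h}{\sinh\gamma(h)}.
\label{gamma}
\end{equation}
As $h$ increases from $0$ to $\tau$, $\gamma(h)$ decreases from $\tau$ to $0$.
So the odd function $v$ is an increasing homeomorphism of $(-\tau,\tau)$ onto
$\mathbb{R}$, and we set $v(\pm\tau)=\pm\infty$. We shall find that
$\lambda(\mu^\theta)=e^h$ when $\tan\theta=v(h)$.

\section{Exact results for the strip}
\label{strip}

Regard the sites of $\Lambda_{N,M}$ as the faces of the grid
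$\{0,\dots,N\}\times\{-M,\dots,M\}$. The \emph{contour set} $E$ of a
configuration consists of the grid edges separating opposite spins. Under
$P^M_{N,k}$ it has weight $w^{|E|}$, subject to $\partial E=\{(0,0),(N,k)\}$.
By (\ref{ht}), the partition function of $P^M_{N,k}$, divided by the one with
all boundary spins plus, is the two-point function of the grid between $(0,0)$
and $(N,k)$. As $M\to\infty$ this ratio increases to a limit
$Z_N(k)\in(0,1]$, which is even in $k$.

Reversing the wall spin next to $o$ multiplies each Boltzmann weight by
$e^{-2\beta\sigma_o}$ and moves the left sign change up by one unit. Therefore
\begin{equation}
\lambda(\mu_{N,k})=Z_N(k-1)/Z_N(k).
\label{ratio}
\end{equation}

We write $\hat f(h)=\sum_{k\in\mathbb{Z}}f(k)e^{hk}$. The symbol $\asymp$ means
that the ratio of the two sides lies between positive constants independent of
$N\ge1$.

\begin{lemma}
\label{exact}
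(a) For each $|h|<\tau$ we have $\hat Z_N(h)\asymp e^{-N\gamma(h)}$.

(b) For all $k$ we have $Z_N(k)\le Z_N(0)\asymp N^{-1/2}e^{-N\tau}$.

(c) There is a sequence $h_N\downarrow\tau$ with $\hat Z_N(h_N)=\infty$.
\end{lemma}

\begin{proof}
Let $a=\cosh2\beta$ and $b=\sinh2\beta>1$. Then $\cosh2\beta^*=a/b$,
$\sinh2\beta^*=1/b$, $w=a-b$ and $1+\cosh\tau=a^2/b$.

Take as an orthonormal basis the spin configurations of one column, including
its two boundary spins at $t=\pm(M+\frac12)$. Let $S_t$ multiply by the spin at
height $t$, and let $X_t$ reverse that spin. Up to a constant factor, the
transfer matrix across the box is $U=W(VW)^N$, where
\[
V=\exp\Big(\beta\sum_{|j|\le M}S_{j-1/2}S_{j+1/2}\Big),\qquad
W=\exp\Big(\beta^*\sum_{|t|<M}X_t\Big).
\]
Let $|+\rangle$ be the all-plus column, $F_j=\prod_{t<j}X_t$ and
$|j\rangle=F_j|+\rangle$. Then
$Z_N(k)=\lim_M\langle k|U|0\rangle/\langle+|U|+\rangle$.

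Put $p_j=S_{j+1/2}F_j$ and $q_j=S_{j-1/2}F_j$. For $|j|<M$, each of these
anticommutes with one term in each exponent and commutes with the others. This
gives
\begin{align*}
Vp_jV^{-1}&=ap_j+bq_j, & Wp_jW^{-1}&=(ap_j-q_{j+1})/b,\\
Vq_jV^{-1}&=bp_j+aq_j, & Wq_jW^{-1}&=(aq_j-p_{j-1})/b.
\end{align*}
If a unit shift of the index is recorded by a factor $z$, the two conjugations
act on coefficient vectors by the matrices
\[
\mathsf V=\begin{pmatrix}a&b\\ b&a\end{pmatrix},\qquad
\mathsf W=\frac1b\begin{pmatrix}a&-z^{-1}\\ -z&a\end{pmatrix}.
\]
So for $M>|j|+N+2$ we have a finite expansion
\[
\tfrac12\,U(p_j+q_j)=\sum_l(c_l\,p_{j+l}+c'_l\,q_{j+l})\,U,
\]
in which the numbers $d_l=c_l+c'_l$ are given by
\[
D_N(z):=\sum_ld_lz^l=\tfrac12\,(1,1)\,\mathsf W(\mathsf V\mathsf W)^N\,(1,1)^{\mathsf T}.
\]
Place this expansion between $\langle+|$ and $|0\rangle$. We have
$\frac12(p_j+q_j)|0\rangle=\delta_{j0}|+\rangle$ and
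$\langle+|p_l=\langle+|q_l=\langle l|$. Letting $M\to\infty$, we obtain
\begin{equation}
\sum_ld_l\,Z_N(j+l)=\delta_{j0}\qquad(j\in\mathbb{Z}).
\label{conv}
\end{equation}

Set $r=(z+z^{-1})/2$ and $\cosh\gamma=1+\cosh\tau-r$, which agrees with
(\ref{gamma}) when $z=e^h$. The matrix $\mathsf V\mathsf W$ has determinant $1$
and trace $2\cosh\gamma$. Thus $D_{N+1}+D_{N-1}=2D_N\cosh\gamma$, with
$D_{-1}=w$ and $D_0=(a-r)/b$. In particular $d_l=d_{-l}$, and
\begin{equation}
D_N=\frac{D_0\sinh((N+1)\gamma)-w\sinh(N\gamma)}{\sinh\gamma}.
\label{DN}
\end{equation}
For real $r<\cosh\tau$ we may take $\gamma>0$, and
\[
D_0-w>(a-\cosh\tau)/b-w=wa(b-1)/b^2>0 .
\]
For such $r$ it follows that
\begin{equation}
0<(D_0-w)\,e^{N\gamma}\le D_N\le\frac{D_0\,e^{\gamma}}{2\sinh\gamma}\,e^{N\gamma}.
\label{bounds}
\end{equation}
So $D_N$ has no zero on the unit circle. Since $Z_N$ is bounded, (\ref{conv})
can be inverted:
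\[
Z_N(k)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{-ik\omega}\,d\omega}{D_N(e^{i\omega})}.
\]
For $z=e^{i\omega}$, the difference $\gamma-\tau$ lies between two positive
multiples of $\omega^2$. With (\ref{bounds}), this gives (b).

By (\ref{bounds}), $D_N$ has no zero in $[1,e^\tau)$ either. The series
$\sum_{k\ge0}Z_N(k)z^k$ has positive coefficients, so by Pringsheim's theorem
it converges for $|z|<e^\tau$. Hence $\hat Z_N(h)=1/D_N(e^h)$ for $|h|<\tau$,
and (\ref{bounds}) gives (a).

Finally, define $h_N>\tau$ by $\cosh h_N=1+\cosh\tau-\cos\frac{\pi}{N+1}$. At
$z=e^{h_N}$ we have $\gamma=i\pi/(N+1)$, and (\ref{DN}) gives $D_N=-w$. If
$\hat Z_N(h_N)$ were finite, (\ref{conv}) would make it equal to $-1/w<0$. This
proves (c).
\end{proof}

\section{Location of the interface}
\label{interface}

Under $P^M_{N,k}$, define the \emph{interface} $\Gamma$ as the connected
component of $(0,0)$ in the contour set. It contains the other odd vertex
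$(N,k)$. Let $\eta$ be the configuration with the same boundary condition whose
contour set is just $\Gamma$.

The product $\eta\sigma$ has plus boundary values and contour set
$E\setminus\Gamma$. Given $\Gamma$, the only restriction on this set is that it
share no vertex with $\Gamma$. As $\Gamma$ is connected and reaches the
boundary, this says that $\eta\sigma=+1$ on every face with a corner on
$\Gamma$. By monotonicity,
\begin{equation}
\text{given $\Gamma$, the law of $\eta\sigma$ dominates $\mu^+$ in the box.}
\label{dom}
\end{equation}

Let $Y_n(j)=\sum_lZ_n(l)e^{-\tau|j-l|}$. By Lemma~\ref{exact}, we have
$Y_n(j)\le CZ_n(0)$, and $\hat Y_n(h)\asymp e^{-n\gamma(h)}$ for each
$|h|<\tau$.

\begin{lemma}
\label{visit}
Given $N$ and $k$, for all large $M$ we have
\[
P^M_{N,k}\big((n,j)\in\Gamma\big)\le\frac{2\,Y_n(j)\,Y_{N-n}(k-j)}{Z_N(k)}
\qquad\text{for all }0<n<N,\ j\in\mathbb{Z}.
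\]
\end{lemma}

\begin{proof}
Let $G$ be the increasing limit, as $M\to\infty$, of the two-point function of
the grid. It is invariant under vertical shifts. For every $m\ge1$, Griffiths'
inequality gives
\[
Z_N(mj)\ge G\big((0,0),(n,0)\big)\;G\big((n,0),(n,j)\big)^m\;G\big((n,0),(N,0)\big).
\]
The left side is at most $\hat Z_N(h)e^{-hm|j|}$ for $0<h<\tau$. Letting
$m\to\infty$ and then $h\uparrow\tau$, we get $G((n,0),(n,j))\le e^{-\tau|j|}$.
Now cut the grid along column $n$ and apply (\ref{SL}) to each side:
\[
G\big((0,0),(n,j)\big)\le Y_n(j),\qquad G\big((n,j),(N,k)\big)\le Y_{N-n}(k-j).
\]
These bound the numerator in (\ref{switch}) for every $M$. The denominator
exceeds $Z_N(k)/2$ once $M$ is large.
\end{proof}

To build states with a prescribed slope, we let the right endpoint be random:
\[
\mu_N^h=\frac1{\hat Z_N(h)}\sum_{k\in\mathbb{Z}}e^{hk}Z_N(k)\,\mu_{N,k},
\qquad|h|<\tau.
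\]

\begin{proposition}
\label{tilt}
Every limit point $\mu_h$ of $\mu^h_N$ as $N\to\infty$ is a Gibbs state with
$\lambda(\mu_h)=e^h$, and it satisfies (\ref{profile}) with $\tan\theta=v(h)$.
\end{proposition}

\begin{proof}
The Gibbs property passes to mixtures and limits, and (\ref{ratio}) gives
$\lambda(\mu_N^h)=e^h$ for every $N$.

Let $x=(n+\frac12,t)$ with $0<n<N$. By (\ref{dom}), the mean of $\sigma_x$
under $P^M_{N,k}$ is at least $m^*-2P^M_{N,k}(\eta_x=-1)$. The top of the box
is plus, so $\eta_x=-1$ forces $(n,j)\in\Gamma$ for some $j>t$. Apply
Lemma~\ref{visit}, let $M\to\infty$ and average over $k$. For
$0<\delta<\tau-h$ we get
\begin{align*}
m^*-\mu^h_N(\sigma_x)
&\le\frac{4\hat Y_{N-n}(h)}{\hat Z_N(h)}\sum_{j>t}e^{hj}Y_n(j)
\le\frac{4\hat Y_{N-n}(h)}{\hat Z_N(h)}\,e^{-\delta t}\,\hat Y_n(h+\delta)\\
&\le C\exp\big\{-\delta t+n[\gamma(h)-\gamma(h+\delta)]\big\},
\end{align*}
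with $C$ independent of $N$ and $x$. The same bound therefore holds for
$\mu_h$. If $\liminf t/s>v(h)=-\gamma'(h)$ and $\delta$ is small, it tends to
zero. Together with (\ref{apriori}), this is the first line of (\ref{profile}).
The second follows by symmetry, which replaces $h$ by $-h$.
\end{proof}

Lemma~\ref{visit} also shows that a plus wall repels the minus phase. Let
$\rho_{n,M}$ be the Ising measure in the rectangle $R=\{0<s<M,\ |t|<n\}$, with
plus on the left side and minus on the other three. Let $\mathcal E_s$ be the
event that a path of minus spins in $R$ leads from $(s,\frac12)$ to a site
adjacent to one of those three sides.

\begin{lemma}
\label{wet}
If $n\to\infty$ and $s/\sqrt n\to0$, then
$\limsup_{M\to\infty}\rho_{n,M}(\mathcal E_s)\to0$.
\end{lemma}

\begin{proof}
Let $P=P^M_{2n,0}$, where $M$ is arbitrary but large enough for
Lemma~\ref{visit}, and $M>n$. Identify $R$ with the lower half of
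$\Lambda_{2n,M}$ by the map $(s,t)\mapsto(n+t,-s)$. Then $\rho_{n,M}$ is $P$
conditioned on all spins of the upper half being plus. Since $\mathcal E_s$ is
decreasing,
\begin{equation}
\rho_{n,M}(\mathcal E_s)\le P(\mathcal E_s\mid A)
\label{cond}
\end{equation}
for every nonempty event $A$ determined by the upper half.

Choose integers $L\to\infty$ with $s<L=o(\sqrt n)$, and let
$I=\{(n+\frac12,t):|t|<L\}$. Let $B_\pm$ be the event that $\eta=\pm1$ on all
of $I$. By Lemmas~\ref{visit} and~\ref{exact}(b),
\[
P\big((n,j)\in\Gamma\big)\le CZ_n(0)^2/Z_{2n}(0)\le C'n^{-1/2}.
\]
Summing over $|j|<L$ shows that $P(B_+\cup B_-)\to1$. By symmetry,
$P(B_\pm)\to\frac12$.

Let $A$ be the event that the $L$ spins in the upper half of $I$ have a
positive sum. By (\ref{dom}) and the law of large numbers for $\mu^+$, we have
$P(A\mid B_+)\to1$ and $P(A\mid B_-)\to0$. So $P(A)\to\frac12$ and
$P(B_+\mid A)\to1$. On the other hand, a minus path to the minus boundary
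crosses no contour, so $\eta=-1$ along it. Thus $\mathcal E_s$ is disjoint from
$B_+$, and (\ref{cond}) finishes the proof.
\end{proof}

\section{Ordering of the pure states}
\label{order}

\begin{lemma}
\label{touch}
In any Gibbs state, almost surely every infinite minus cluster is adjacent to
the lower wall, and every infinite plus cluster is adjacent to the upper wall.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat minus clusters. Fix a site $x=(s,t)$ and shift
$R$ vertically so that $x$ takes the place of $(s,\frac12)$. Let $K$ be the
union of those minus clusters of $\sigma|_R$ which are adjacent to the lower
wall. Let $\tilde\sigma$ be $\sigma$ with the spins of $K$ changed to plus.

Condition on $K$ and on the spins outside $R$. In $R\setminus K$, this fixes
the spins adjacent to $K$ or to the lower wall to be plus, and it imposes
nothing else. So $\tilde\sigma|_R$ is an Ising configuration with a plus left
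side, some boundary condition on the other sides, and certain spins fixed to be
plus. Its law dominates $\rho_{n,M}$.

Suppose that $x$ lies in an infinite minus cluster which is not adjacent to the
lower wall. This cluster avoids $K$, so $\tilde\sigma\in\mathcal E_s$. The
probability of this is at most $\rho_{n,M}(\mathcal E_s)$, which is arbitrarily
small by Lemma~\ref{wet}.
\end{proof}

\begin{proposition}
\label{chain}
(a) Any two pure states $\nu,\nu'$ satisfy $\nu\preceq\nu'$ or
$\nu'\preceq\nu$.

(b) If two Gibbs states satisfy $\mu\preceq\mu'$, then
$\lambda(\mu)\ge\lambda(\mu')$, with equality only if $\mu=\mu'$.

In particular, $\lambda$ is one-to-one on the pure states.
\end{proposition}

\begin{proof}
(a) Let $\sigma,\sigma'$ be independent samples of $\nu,\nu'$. The event that
$D=\{x:\sigma_x>\sigma'_x\}$ has an infinite cluster is a tail event in each
sample. By Fubini's theorem its probability is $0$ or $1$.

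Suppose it is $0$. Given a finite box $\Lambda$, remove from it all sites lying
in, or adjacent to, a cluster of $D$ which is not contained in $\Lambda$. Call
the rest $\Lambda'$. Then $\sigma\le\sigma'$ on the outer boundary of
$\Lambda'$, and each event $\{\Lambda'=\Delta\}$ depends only on spins outside
$\Delta$. Let $f$ be an increasing local function. If $\Delta$ contains the
support of $f$, then by the Gibbs property and monotonicity
$f(\sigma)-f(\sigma')$ has nonpositive mean on $\{\Lambda'=\Delta\}$. As
$\Lambda$ exhausts the halfplane, $\Lambda'$ contains that support with
probability tending to one. Hence $\nu\preceq\nu'$.

So if $\nu$ and $\nu'$ are not comparable, there are almost surely an infinite
path $Q_1$ on which $(\sigma,\sigma')=(+,-)$ and an infinite path $Q_2$ on
which $(\sigma,\sigma')=(-,+)$. By Lemma~\ref{touch}, in each sample the
starting point of each $Q_i$ is joined by a path of its own sign to the half of
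the wall with that sign. Take a box $\Lambda_{N,N}$ containing these four
finite paths, and let $y_i$ be the first site of $Q_i$ outside the box.

In $\sigma$, a plus path crosses the box from the upper wall to $y_1$, and a
minus path crosses it from the lower wall to $y_2$. These paths are disjoint.
So $y_1$ comes strictly before $y_2$ as we go clockwise along the top, right
and bottom sides. In $\sigma'$ the same reasoning puts $y_2$ strictly before
$y_1$, a contradiction.

(b) The inequality is clear. Suppose equality holds, and couple the states so
that $\sigma\le\sigma'$. Then $\sigma_o=\sigma'_o$ almost surely. In any Gibbs
state, $\sigma_x$ has the same mean as $\tanh(\beta\sum_{y\sim x}\sigma_y)$,
which is strictly increasing in each neighboring spin. So almost sure agreement
at a site implies almost sure agreement at its neighbors, and $\sigma=\sigma'$.
\end{proof}

\section{Proofs of the main theorems}
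\label{proofs}

\begin{proof}[Proof of Theorem \ref{t1}]
We show that a limit point $\mu_h$ from Proposition~\ref{tilt} is pure. Take
$h<h'<\tau$ and a limit point $\mu_{h'}$. Draw pure states $\nu,\nu'$
independently from the decompositions of $\mu_h,\mu_{h'}$. Let $x\to\infty$
along a direction with slope strictly between $v(h)$ and $v(h')$.

By Proposition~\ref{tilt}, the mean of $\nu(\sigma_x)-\nu'(\sigma_x)$ tends to
$2m^*$. This difference is always at most $2m^*+o(1)$ by (\ref{apriori}), and
it is at most $0$ when $\nu\preceq\nu'$. So $\nu\preceq\nu'$ has probability
zero, and Proposition~\ref{chain} gives $\lambda(\nu)\le\lambda(\nu')$ almost
surely. Averaging over $\nu'$ yields $\lambda(\nu)\le e^{h'}$. Letting
$h'\downarrow h$, we get $\lambda(\nu)\le e^h$ almost surely.

But the mean of $\lambda(\nu)$ is $e^h$. So $\lambda(\nu)=e^h$ almost surely,
and by Proposition~\ref{chain} the state $\nu$ is not random. Thus $\mu_h$ is
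the unique pure state with $\lambda=e^h$. In particular $\mu^h_N\to\mu_h$ along
the full sequence. Put $\mu^\theta=\mu_h$, where $\tan\theta=v(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By symmetry we need only consider the smallest state $\mu^{\pi/2}$. It lies
below every $\mu^\theta$, so (\ref{profile}) and (\ref{apriori}) give
(\ref{end1}).

For (\ref{end2}), write $t=n+\frac12$, so that $s/\sqrt n\to0$. The left side
of the rectangle $R+(0,n)$ lies on the upper wall. Hence, for $M>s$,
\[
\mu^{\pi/2}(\sigma_{(s,t)})\ge\rho_{n,M}(\sigma_{(s,1/2)})
\ge m^*-2\rho_{n,M}(\mathcal E_s).
\]
For the second inequality, condition on the minus clusters adjacent to the
three minus sides; the spins still undetermined then have plus boundary
condition. Now apply Lemma~\ref{wet} and (\ref{apriori}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t3} and \ref{t4}]
By (\ref{ratio}), the ratio test and Lemma~\ref{exact}(c),
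\[
\lambda(\mu_{N,+\infty})=\lim_{k\to\infty}\frac{Z_N(k-1)}{Z_N(k)}\le e^{h_N}.
\]
Since $Z_N$ is even, $\lambda(\mu_{N,-\infty})=1/\lambda(\mu_{N,+\infty})$.
Every Gibbs state lies between these two strip states. Letting $N\to\infty$, we
see that it satisfies $e^{-\tau}\le\lambda\le e^\tau$.

Write $\mu_{\pm\tau}=\mu^{\pm\pi/2}$. Since
$\mu_\tau\preceq\mu_h\preceq\mu_{-\tau}$ for all $|h|<\tau$, we must have
$\lambda(\mu_{\pm\tau})=e^{\pm\tau}$. So the pure states $\mu_h$,
$h\in[-\tau,\tau]$, take each possible value of $\lambda$ exactly once. By
Proposition~\ref{chain} there are no others. Being distinct, they are mutually
singular.

If $h'\to h$, every limit point of $\mu_{h'}$ is a Gibbs state which is
comparable with $\mu_h$ and has $\lambda=e^h$. By Proposition~\ref{chain}(b) it
equals $\mu_h$. Therefore $\theta\mapsto\mu^\theta$ is a homeomorphism of
$[-\frac\pi2,\frac\pi2]$ onto the set of pure states. The unique decomposition
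into pure states now takes the form stated in Theorem~\ref{t4}.

Finally, let $k_N/N\to v(h)$ with $h\in[-\tau,\tau]$, and let $\mu$ be a limit
point of $\mu_{N,k_N}$. Take $-\tau<h'<h$. In the mixture $\mu_N^{h'}$, the
terms with $k>k_N$ have total weight at most
\[
e^{-\delta k_N}\hat Z_N(h'+\delta)/\hat Z_N(h').
\]
By Lemma~\ref{exact}(a) this tends to zero for small $\delta>0$, because
$v(h')<v(h)$. All the other terms dominate $\mu_{N,k_N}$, so
$\mu\preceq\mu_{h'}$. Letting $h'\uparrow h$ gives $\mu\preceq\mu_h$. For
$h=-\tau$ this inequality holds by definition. The reverse inequality follows
by symmetry, and Theorem~\ref{t3} is proved.
\end{proof}

\end{document}
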